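\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\Lam}{\boldsymbol{\Lambda}}
\newcommand{\Del}{\boldsymbol{\Delta}}
\newcommand{\Xst}{\mathbf{X}^{\mathrm{st}}}
\newcommand{\XF}{\mathbf{X}^{\mathrm{F}}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the efficiency of fast tensorial JADE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $k$-TJADE method of tensorial independent component analysis speeds up
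TJADE by discarding cumulant matrices. Virta, Lietz\'en, Ilmonen and Nordhausen
proved that this costs nothing asymptotically, which also settled a conjecture
on the vectorial $k$-JADE. We give a short, elementary and self-contained proof
of their theorem. The discarding is written as an orthogonal projection that
nearly fixes the diagonal matrices, and one deterministic lemma shows that such
a projection has no first-order effect on the joint diagonalizer. Fisher
consistency, consistency and the limiting equivalence all follow from this
lemma. Under the original kurtosis and moment assumptions, the argument improves
the bound on the difference of the two estimators from $o_p(n^{-1/2})$ to
$O_p(n^{-1})$, and it covers all invertible mixing matrices.
\end{abstract}

\section{Independent component analysis for arrays}\label{sec:intro}

Models for images, videos and other array-valued data often let each direction
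of the array be mixed separately, which gives the observations a
Kronecker-structured covariance matrix. In independent component analysis (ICA),
this leads to the matrix independent component (IC) model of
\citet{virta2017},
\begin{equation}\label{eq:model}
\mb X = \Om_1 \mb Z \Om_2' .
\end{equation}
Here $\Om_1 \in \R^{p\times p}$ and $\Om_2 \in \R^{q\times q}$ are unknown and
invertible, and the entries of $\mb Z \in \R^{p\times q}$ are independent with
zero means and unit variances. The aim is to estimate $\Om_1^{-1}$ and
$\Om_2^{-1}$ up to scale and up to the order and signs of their rows. The case
$q=1$ is classical ICA, see \citet{comon2010}.

Two classical methods based on fourth moments, FOBI \citep{cardoso1989} and JADE
\citep{cardoso1993}, have been carried over to this model under the names TFOBI
and TJADE \citep{virta2017,virta2018}. The former is cheap but cannot handle
ties among the mean kurtoses of the rows of $\mb Z$. The latter tolerates ties
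but has to diagonalize $p^2$ matrices jointly. For vectors,
\citet{miettinen2013} proposed the compromise $k$-JADE, which runs FOBI first
and then diagonalizes only a band of the matrices. \citet{virta2021} introduced
the tensorial version, $k$-TJADE, and proved that it is asymptotically
equivalent to TJADE whenever no mean kurtosis occurs more than $k$ times. For
$q=1$, this confirmed a conjecture of \citet{miettinen2015}.

The difficulty is that, under ties, the TFOBI rotation need not converge, and
then neither do the matrices being diagonalized. The proof of
\citet{virta2021}, the only one we know of, has three stages. It first
identifies the population solution through a uniqueness criterion for joint
diagonalizers. It then obtains consistency from a case analysis of the discarded
terms and an M-estimation argument. Finally, it linearizes the Lagrangian
estimating equations and inverts the resulting $p^2\times p^2$ system. The goal
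of this paper is to replace all three stages by one deterministic estimate. The
TFOBI rotation enters our argument only through a projection, of which a single
property is needed. Apart from linear algebra and calculus, we use only Weyl's
inequality and the central limit theorem.

Several ingredients come from earlier work. Treating the cumulant matrices as a
linear map, so that the JADE criterion is free of the choice of basis, goes back
to \citet{cardoso1993} and \citet{cardoso1999}. The observation that the
discarded matrices are small, because TFOBI does separate rows with different
mean kurtoses, is due to \citet{virta2021}. Our Lemma~\ref{lem:band} expresses
it through a commutator, a standard device in eigenspace perturbation
\citep{davis1970}. The leading term in Lemma~\ref{lem:core} is that of the
perturbation formula of \citet{cardoso1994} for joint diagonalizers, whose
statistical counterparts appear in \citet{bonhomme2009} and
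\citet{miettinen2016}, and the plane rotations in its proof are those of the
Jacobi algorithm \citep{cardoso1996}. What we add is the projection form of the
problem and a direct proof of the expansion, valid for every minimizer and
uniformly in the projection.

Section~\ref{sec:tjade} recalls TFOBI and TJADE and rewrites the diagonalization
criterion. Section~\ref{sec:ktjade} defines $k$-TJADE and states the theorems,
and Section~\ref{sec:tensors} carries them over to tensors of any order. We
close with some remarks in Section~\ref{sec:discussion}. The proofs are in
Appendix~\ref{sec:proofs}.

\section{TJADE and its cumulant matrices}\label{sec:tjade}

We define the methods as functionals of the distribution of a centered random
matrix $\mb X\in\R^{p\times q}$ with finite fourth moments. The estimators,
marked with hats, result from applying the functionals to the empirical
distribution of the centered sample. Only $\Om_1$ is considered, since
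transposing $\mb X$ exchanges the two sides. We write $\langle\cdot,\cdot\rangle$
and $\|\cdot\|$ for the Frobenius inner product and norm, $\mb e_i$ for the
standard basis vectors, and $\mb E^{ij}=\mb e_i\mb e_j'$.

Let $\Sig_1=q^{-1}\E[\mb X\mb X']$ and $\Sig_2=p^{-1}\E[\mb X'\mb X]$ be
positive definite. Using symmetric roots, the standardized matrix is
$\Xst=\Sig_1^{-1/2}\mb X\Sig_2^{-1/2}$. With $\mb S=(s_{ij})=\mb X\mb X'$, put
\[
\mb B[\mb X]=\frac1q\E[\mb S^2],\qquad
\mb C^{ij}[\mb X]=\frac1q\E[s_{ij}\mb S]
 -\Sig_1\bigl(q\delta_{ij}\mb I_p+\mb E^{ij}+\mb E^{ji}\bigr)\Sig_1 .
\]
Let the orthogonal matrices $\mb V_1$ and $\mb V_2$ have as columns the
eigenvectors of $\mb B[\Xst]$ and $\mb B[(\Xst)']$, in decreasing order of the
eigenvalues. The TFOBI functional and the TFOBI solution are
\[
\Gam^{\mathrm F}[\mb X]=\mb V_1'\Sig_1^{-1/2},\qquad \XF=\mb V_1'\Xst\mb V_2 .
\]
A \emph{joint diagonalizer} of a family of matrices $\mb C^{ij}$ is an
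orthogonal $\mb V$ that minimizes
$\sum\|\mathrm{off}(\mb V'\mb C^{ij}\mb V)\|^2$, where $\mathrm{off}$ sets the
diagonal to zero. The TJADE functional is
$\Gam^{\mathrm J}[\mb X]=\mb V'\Sig_1^{-1/2}$, where $\mb V$ is a joint
diagonalizer of all $p^2$ matrices $\mb C^{ij}[\Xst]$. Eigenvectors and
minimizers are not unique, and we call the outcome of any admissible choice a
\emph{version} of the functional.

It is convenient to read the cumulant matrices across the family. For
$\mb x,\mb y\in\R^p$, let $\mb T[\mb X](\mb x,\mb y)$ be the matrix whose
$(i,j)$ entry is $\mb x'\mb C^{ij}[\mb X]\mb y$, that is,
\[
\mb T[\mb X](\mb x,\mb y)=\frac1q\E[(\mb x'\mb S\mb y)\mb S]
 -q(\mb x'\Sig_1^2\mb y)\mb I_p-\Sig_1(\mb x\mb y'+\mb y\mb x')\Sig_1 .
\]
This is bilinear and symmetric in $(\mb x,\mb y)$. Let $\tau>0$, and let
$\mb H=(\mb h_1,\ldots,\mb h_p)$ and $\mb R$ be orthogonal. Passing from a
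random matrix $\mb Y$ to $\tau\mb H'\mb Y\mb R$ conjugates $\mb S$ and $\Sig_1$
by $\mb H$ and multiplies them by $\tau^2$. Hence the formula above gives
\[
\mb x'\,\mb C^{ij}[\tau\mb H'\mb Y\mb R]\,\mb y
 =\tau^4\,\mb h_i'\,\mb T[\mb Y](\mb H\mb x,\mb H\mb y)\,\mb h_j .
\]
The matrices $\mb h_i\mb h_j'$ form an orthonormal basis of $\R^{p\times p}$.
Taking two distinct columns of $\mb V$ as $\mb x,\mb y$ and summing the squares,
we get for any set $\mathcal I$ of index pairs
\begin{equation}\label{eq:criterion}
\sum_{(i,j)\in\mathcal I}
 \bigl\|\mathrm{off}\bigl(\mb V'\mb C^{ij}[\tau\mb H'\mb Y\mb R]\mb V\bigr)\bigr\|^2
 =\tau^8\sum_{a\ne b}\bigl\|\Proj\,\mb T[\mb Y](\mb w_a,\mb w_b)\bigr\|^2 .
\end{equation}
Here $\mb W=(\mb w_1,\ldots,\mb w_p)=\mb H\mb V$, and $\Proj$ is the orthogonal
projection onto the span of $\{\mb h_i\mb h_j':(i,j)\in\mathcal I\}$. If all
pairs are used, $\Proj$ is the identity.

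We also need the values of $\mb B$ and $\mb T$ at the latent matrix
\citep[cf.][]{virta2017,virta2018}. Let
$\kappa_a=q^{-1}\sum_{l}(\E[z_{al}^4]-3)$ be the mean kurtosis of the $a$th row
of $\mb Z$. The matrix $\mb S=\mb Z\mb Z'$ has mean $q\mb I_p$ and is a sum of
$q$ independent terms, one for each column of $\mb Z$. Adding their covariances
gives
\[
q^{-1}\E[s_{ij}s_{ab}]=q\delta_{ij}\delta_{ab}+\delta_{ia}\delta_{jb}
 +\delta_{ib}\delta_{ja}+\kappa_a\,1\{i=j=a=b\},
\]
and therefore
\begin{equation}\label{eq:latent}
\begin{split}
\mb B[\mb Z]&=\mathrm{diag}(\kappa_1,\ldots,\kappa_p)+(p+q+1)\mb I_p,\\
\mb T_0(\mb x,\mb y):=\mb T[\mb Z](\mb x,\mb y)
 &=\mathrm{diag}(\kappa_1x_1y_1,\ldots,\kappa_px_py_p).
\end{split}
\end{equation}

\section{The $k$-TJADE estimator}\label{sec:ktjade}

The definitions and assumptions of this section are those of
\citet{virta2021}. We write $\mb A_1\equiv\mb A_2$ if $\mb A_1$ is a positive
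multiple of a matrix obtained from $\mb A_2$ by \emph{rearranging} its rows,
that is, by permuting them and changing their signs.

\begin{definition}\label{def:ic}
We call $\Gam$ a matrix IC functional if
\begin{itemize}
\item[(i)] $\Gam[\mb X]\equiv\Om_1^{-1}$ under the model in
Eq.~\eqref{eq:model};
\item[(ii)] $\Gam[\mb U_1\mb X\mb U_2']\equiv\Gam[\mb X]\mb U_1'$ for every
$\mb X$ and all orthogonal $\mb U_1,\mb U_2$.
\end{itemize}
Condition (i) is required of every version, and condition (ii) means that the
versions of the two sides correspond to each other.
\end{definition}

\begin{assumption}\label{as:zero}
No two of $\kappa_1,\ldots,\kappa_p$ are both zero.
\end{assumption}

\begin{assumption}[$v$]\label{as:ties}
No value occurs more than $v$ times among $\kappa_1,\ldots,\kappa_p$.
\end{assumption}

\begin{definition}
For $k\in\{1,\ldots,p\}$, let $\mb V$ be a joint diagonalizer of the matrices
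$\mb C^{ij}[\XF]$ with $|i-j|<k$. Then
$\Gam^k[\mb X]=\mb V'\Gam^{\mathrm F}[\mb X]$ is the $k$-TJADE functional.
\end{definition}

\begin{theorem}\label{th:functional}
Under Assumptions~\ref{as:zero} and \ref{as:ties}$(v)$, if $k\ge v$, then
$\Gam^k$ is a matrix IC functional.
\end{theorem}

For the sample results, put $c_1=\sqrt q/\|\Om_2\|$. This constant reflects the
scale that the model leaves free, and it equals one for orthogonal $\Om_2$.

\begin{theorem}\label{th:consistency}
Let $\mb X_1,\ldots,\mb X_n$ be an i.i.d.\ sample from the model in
Eq.~\eqref{eq:model}, with any invertible $\Om_1,\Om_2$. Suppose that $\mb Z$
has finite eighth moments, that Assumptions~\ref{as:zero} and \ref{as:ties}$(v)$
hold, and that $k\ge v$. Then the rows of any version of $\hat\Gam{}^k$ can be
rearranged so that
\[
\hat\Gam{}^k=c_1\Om_1^{-1}+O_p(n^{-1/2}).
\]
The same is true of $\hat\Gam{}^{\mathrm J}$.
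\end{theorem}

\begin{theorem}\label{th:limiting}
In the setting of Theorem~\ref{th:consistency}, any sequences of versions of
$\hat\Gam{}^k$ and $\hat\Gam{}^{\mathrm J}$ that converge in probability to
$c_1\Om_1^{-1}$ satisfy
\[
\hat\Gam{}^k-\hat\Gam{}^{\mathrm J}=O_p(n^{-1}).
\]
In particular, for $\Om_1=\mb I_p$ and $\Om_2=\mb I_q$,
\[
\sqrt n\,(\hat\Gam{}^k-\mb I_p)=\sqrt n\,(\hat\Gam{}^{\mathrm J}-\mb I_p)+o_p(1).
\]
\end{theorem}

These statements contain Theorems 1--3 of \citet{virta2021}, whose main result
is the last display.

The idea of the proof is visible in Eq.~\eqref{eq:criterion}. The two methods
minimize the same criterion and differ only in $\Proj$. Suppose that the moments
are known with an error of order $\eps$. Then $\mb T$ is within $O(\eps)$ of
$\mb T_0$, whose values are diagonal matrices. The projection of $k$-TJADE need
not converge, but by Assumption~\ref{as:ties} it moves the diagonal matrices by
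only $O(\eps)$. Comparing the criterion at the minimizer with its value at
$\mb I_p$ then shows that the minimizer is within $O(\eps)$ of $\mb I_p$. In the
stationarity condition, $\Proj$ acts on a nearly diagonal matrix, and the result
is paired with a residual of size $O(\eps)$. Thus $\Proj$ matters only at order
$\eps^2$. The population case is $\eps=0$, and for a sample
$\eps=O_p(n^{-1/2})$.

\section{A note on higher-order tensors}\label{sec:tensors}

In the tensorial IC model, an array of size $p_1\times\cdots\times p_r$ with
independent standardized entries is multiplied along each mode $m$ by an
invertible matrix $\Om_m$. Collecting the $m$-mode vectors as columns gives
\[
\mb X^{(m)}=\Om_m\mb Z^{(m)}\Bigl(\bigotimes_{l\ne m}\Om_l\Bigr)',
\]
which is an instance of Eq.~\eqref{eq:model}. The assumptions are imposed on the
mean kurtoses of the rows of $\mb Z^{(m)}$.

The tensorial procedures standardize and rotate every mode separately. The
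right-hand standardization and the right-hand TFOBI rotation of $\mb X^{(m)}$
are therefore Kronecker products of the left-hand ones of the other modes. Our
proofs use only the following facts about them: they are orthogonally
equivariant, the rotation is orthogonal, and the standardization satisfies
Eq.~\eqref{eq:whitening} below. Each of these holds for every factor and is
preserved by Kronecker products. Hence
Theorems~\ref{th:functional}--\ref{th:limiting} hold in every mode, each mode
having its own $k$.

\section{Discussion}\label{sec:discussion}

The proof separates the roles of the assumptions. Assumption~\ref{as:ties} is
used only to show that the projection nearly fixes the diagonal matrices, and
Assumption~\ref{as:zero} only in the analysis of the minimizer. The independence
of the observations and the eighth moments serve only to bound the errors of the
sample moments. If these errors are $O_p(\eps_n)$ with $\eps_n\to0$, as may
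happen for dependent data, Lemma~\ref{lem:main} gives
$\hat\Gam{}^k-\hat\Gam{}^{\mathrm J}=O_p(\eps_n^2)$.

The simulations of \citet{virta2021} suggested that the two methods behave alike
also under non-orthogonal mixing, which their theory did not cover.
Theorem~\ref{th:limiting} proves this for any fixed mixing matrices. As in that
paper, our results concern global minimizers of the criterion in fixed
dimensions, and the case where $k$ is smaller than the largest multiplicity is
not treated.

\appendix

\section{Proofs}\label{sec:proofs}

Below, $O(\eps)$ denotes a quantity of norm at most $M\eps$ for all
$\eps\in[0,\eps_0]$, and similarly for $O(\eps^2)$. The constants $M$ and
$\eps_0>0$ depend only on the distribution of $\mb Z$ and on $\Om_1,\Om_2$. In
particular, they do not depend on the choice of eigenvectors or minimizers. We
prove three deterministic lemmas, from which the theorems follow at once.

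\begin{lemma}\label{lem:band}
Let Assumption~\ref{as:ties}$(v)$ hold and let $k\ge v$. Let $\mb B$ be
symmetric with $\|\mb B-\mb B[\mb Z]\|\le\eps$, and let $\mb h_1,\ldots,\mb h_p$
be orthonormal eigenvectors of $\mb B$ with eigenvalues
$\mu_1\ge\cdots\ge\mu_p$. Then the orthogonal projection $\Proj$ onto the span
of $\{\mb h_i\mb h_j':|i-j|<k\}$ satisfies
$\Proj\mb E^{ll}=\mb E^{ll}+O(\eps)$ for all $l$.
\end{lemma}

\begin{proof}
We have to show that $\mb h_i'\mb E^{ll}\mb h_j=O(\eps)$ when $|i-j|\ge k$. Let
$\lambda_1\ge\cdots\ge\lambda_p$ be the eigenvalues of $\Lam=\mb B[\mb Z]$. By
Eq.~\eqref{eq:latent}, none of them occurs more than $k$ times, so
$\lambda_i\ne\lambda_j$. Weyl's inequality \citep[Section~4.3]{horn2013} states
that $|\mu_m-\lambda_m|\le\|\mb B-\Lam\|$ for all $m$. Hence $|\mu_i-\mu_j|$ is
bounded away from zero for small $\eps$. Since the diagonal matrices $\Lam$ and
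$\mb E^{ll}$ commute,
\[
(\mu_i-\mu_j)\,\mb h_i'\mb E^{ll}\mb h_j
=\mb h_i'\bigl\{(\mb B-\Lam)\mb E^{ll}-\mb E^{ll}(\mb B-\Lam)\bigr\}\mb h_j
=O(\eps). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:core}
Let Assumption~\ref{as:zero} hold. Let
$\mb T:\R^p\times\R^p\to\R^{p\times p}$ be bilinear and symmetric in its
arguments, and let $\Proj$ be an orthogonal projection of $\R^{p\times p}$.
Suppose that, for all unit vectors $\mb x,\mb y$ and all $l$,
\[
\|\mb T(\mb x,\mb y)-\mb T_0(\mb x,\mb y)\|\le\eps,\qquad
\|\Proj\mb E^{ll}-\mb E^{ll}\|\le\eps .
\]
Let $\mb W=(w_{ab})$, with columns $\mb w_a$, minimize
$f(\mb W)=\sum_{a\ne b}\|\Proj\mb T(\mb w_a,\mb w_b)\|^2$ over the orthogonal
matrices. Then its columns can be rearranged so that
\[
\mb W=\mb I_p+\Del+O(\eps^2),
\]
where $\Del=O(\eps)$ does not depend on $\Proj$. It has zero diagonal and
\[
\Delta_{ab}=-\frac{\langle\mb T(\mb e_a,\mb e_b),\mb D_{ab}\rangle}
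 {\kappa_a^2+\kappa_b^2},\qquad
\mb D_{ab}=\kappa_a\mb E^{aa}-\kappa_b\mb E^{bb},\qquad a\ne b .
\]
\end{lemma}

\begin{proof}
The values of $\mb T_0$ are diagonal and $\Proj$ is a contraction. Hence, for
unit vectors,
\begin{equation}\label{eq:close}
\Proj\mb T(\mb x,\mb y)=\mb T_0(\mb x,\mb y)+O(\eps).
\end{equation}

\emph{Step 1: $\mb W$ is close to $\mb I_p$.} For $a\ne b$ we have
$\mb T_0(\mb e_a,\mb e_b)=\mb 0$, so $f(\mb W)\le f(\mb I_p)=O(\eps^2)$. By
Eq.~\eqref{eq:close}, $\mb T_0(\mb w_a,\mb w_b)=O(\eps)$, that is,
\[
\kappa_l\,w_{la}w_{lb}=O(\eps)\qquad\text{for all $l$ and all $a\ne b$.}
\]
Consider a row $l$ of $\mb W$ with $\kappa_l\ne0$. One of its entries has
modulus at least $p^{-1/2}$. The others are therefore $O(\eps)$, and that entry
is $\pm1+O(\eps^2)$. For small $\eps$, a column of unit length cannot contain
two such entries. Rearranging the columns, which does not change $f$, we may
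thus assume that $w_{ll}=1+O(\eps^2)$ whenever $\kappa_l\ne0$. All other entries
in the row and in the column of such a $w_{ll}$ are $O(\eps)$. By
Assumption~\ref{as:zero}, this accounts for every off-diagonal entry. The
remaining diagonal entry, if there is one, is then $\pm1+O(\eps^2)$, and we
choose the sign of its column to make it positive. Using also
$\mb w_a'\mb w_b=0$, we have for $a\ne b$
\begin{equation}\label{eq:rough}
w_{aa}=1+O(\eps^2),\qquad w_{ab}=O(\eps),\qquad w_{ba}=-w_{ab}+O(\eps^2).
\end{equation}

\emph{Step 2: the first-order term.} Fix $a\ne b$ and replace $\mb w_a,\mb w_b$
by $\mb w_a\cos\theta+\mb w_b\sin\theta$ and
$\mb w_b\cos\theta-\mb w_a\sin\theta$. For $l\notin\{a,b\}$, the sum
$\|\Proj\mb T(\mb w_a,\mb w_l)\|^2+\|\Proj\mb T(\mb w_b,\mb w_l)\|^2$ does not
change. So $f$ depends on $\theta$ only through
$2\|\Proj\mb T(\mb w_a,\mb w_b)\|^2$, whose derivative must vanish at
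$\theta=0$. As $\Proj$ is self-adjoint and idempotent, this says that
\begin{equation}\label{eq:stationary}
\bigl\langle\,\mb T(\mb w_a,\mb w_b),\;
 \Proj\mb T(\mb w_a,\mb w_a)-\Proj\mb T(\mb w_b,\mb w_b)\,\bigr\rangle=0 .
\end{equation}
By Eqs.~\eqref{eq:close} and \eqref{eq:rough}, the second factor is
$\mb D_{ab}+O(\eps)$. For the first factor, bilinearity and
Eq.~\eqref{eq:rough} give
\begin{align*}
(\mb T-\mb T_0)(\mb w_a,\mb w_b)
 &=(\mb T-\mb T_0)(\mb e_a,\mb e_b)+O(\eps^2)
  =\mb T(\mb e_a,\mb e_b)+O(\eps^2),\\
\mb T_0(\mb w_a,\mb w_b)
 &=\kappa_aw_{ab}\mb E^{aa}+\kappa_bw_{ba}\mb E^{bb}+O(\eps^2)
  =w_{ab}\mb D_{ab}+O(\eps^2).
\end{align*}
Both expressions are $O(\eps)$, so Eq.~\eqref{eq:stationary} becomes
\[
\langle\mb T(\mb e_a,\mb e_b),\mb D_{ab}\rangle+w_{ab}\|\mb D_{ab}\|^2=O(\eps^2).
\]
Since $\|\mb D_{ab}\|^2=\kappa_a^2+\kappa_b^2>0$ by Assumption~\ref{as:zero}, we
get $w_{ab}=\Delta_{ab}+O(\eps^2)$.
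\end{proof}

\begin{lemma}\label{lem:main}
Let Assumptions~\ref{as:zero} and \ref{as:ties}$(v)$ hold and let $k\ge v$. Let
$\mb X=\Om_1\tilde{\mb Z}\Om_2'$, where $\tilde{\mb Z}$ is any centered random
matrix whose joint moments of orders two and four differ from those of $\mb Z$
by at most $\eps$. Then the rows of any versions of $\Gam^k[\mb X]$ and
$\Gam^{\mathrm J}[\mb X]$ can be rearranged so that both matrices equal
$c_1\Om_1^{-1}+O(\eps)$ and their difference is $O(\eps^2)$.
\end{lemma}

\begin{proof}
Since $\E[\mb Z\mb A\mb Z']=\mathrm{tr}(\mb A)\mb I_p$ for every fixed $\mb A$,
we have $\Sig_1=c_1^{-2}\Om_1\Om_1'+O(\eps)$. In the same way,
$\Sig_2=c_2^{-2}\Om_2\Om_2'+O(\eps)$ with $c_2=\sqrt p/\|\Om_1\|$. The matrices
$\mb U_m=(\Om_m\Om_m')^{-1/2}\Om_m$ are orthogonal, and the inverse square root
is smooth on positive definite matrices, so
\begin{equation}\label{eq:whitening}
\mb U_m'\Sig_m^{-1/2}\Om_m=c_m\mb I+O(\eps),\qquad m=1,2 .
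\end{equation}
Put $\tau=c_1c_2$ and $\mb Y=\tau^{-1}\mb U_1'\Xst\mb U_2$. By
Eq.~\eqref{eq:whitening}, $\mb Y$ is $\tilde{\mb Z}$ multiplied on each side by
a non-random matrix $\mb I+O(\eps)$. Its second and fourth moments are therefore
within $O(\eps)$ of those of $\mb Z$. Hence
$\mb B[\mb Y]=\mb B[\mb Z]+O(\eps)$, and $\mb T[\mb Y]=\mb T_0+O(\eps)$
uniformly on unit vectors.

Both methods diagonalize cumulant matrices of a random matrix of the form
$\tau\mb H'\mb Y\mb R$. For TJADE this matrix is $\Xst$, with $\mb H=\mb U_1'$,
and the projection in Eq.~\eqref{eq:criterion} is the identity. For $k$-TJADE it
is $\XF$, with $\mb H=\mb U_1'\mb V_1$. As
$\mb B[\Xst]=\tau^4\mb U_1\mb B[\mb Y]\mb U_1'$, the columns of this $\mb H$ are
ordered eigenvectors of $\mb B[\mb Y]$, and Lemma~\ref{lem:band} applies to the
projection. In both cases the unmixing matrix is $\mb W'\mb U_1'\Sig_1^{-1/2}$,
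where $\mb W=\mb H\mb V$ minimizes the right-hand side of
Eq.~\eqref{eq:criterion}.

Now apply Lemma~\ref{lem:core} to $\mb T=\mb T[\mb Y]$ and to each of the two
projections, with a constant multiple of $\eps$ in place of $\eps$. After
rearranging the rows, both unmixing matrices equal
\begin{equation}\label{eq:expansion}
(\mb I_p+\Del)'\,\mb U_1'\Sig_1^{-1/2}+O(\eps^2),
\end{equation}
with the same $\Del=O(\eps)$. By Eq.~\eqref{eq:whitening}, this is
$c_1\Om_1^{-1}+O(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:functional}]
Condition (i) is Lemma~\ref{lem:main} with $\tilde{\mb Z}=\mb Z$ and $\eps=0$.
For condition (ii), replace $\mb X$ by $\mb U_1\mb X\mb U_2'$ with arbitrary
orthogonal $\mb U_1,\mb U_2$. Then $\Sig_m^{-1/2}$ becomes
$\mb U_m\Sig_m^{-1/2}\mb U_m'$, $\Xst$ becomes $\mb U_1\Xst\mb U_2'$, and the
admissible eigenvector matrices $\mb V_m$ become $\mb U_m\mb V_m$. So $\XF$ and
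the joint diagonalizers are unchanged, while $\Gam^{\mathrm F}$, and with it
$\Gam^k$, is multiplied on the right by $\mb U_1'$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:consistency} and \ref{th:limiting}]
Condition on the sample, and let $\tilde{\mb Z}$ be uniform on the centered
latent matrices $\mb Z_1-\bar{\mb Z},\ldots,\mb Z_n-\bar{\mb Z}$. The estimators
are the functionals evaluated at $\Om_1\tilde{\mb Z}\Om_2'$. The moments of
$\tilde{\mb Z}$ up to order four are polynomials in the raw sample moments up to
order four. As $\mb Z$ is centered and has finite eighth moments, the central
limit theorem shows that they differ from the moments of $\mb Z$ by at most some
$\eps_n=O_p(n^{-1/2})$. With probability tending to one, $\eps_n\le\eps_0$. Then
Lemma~\ref{lem:main} shows that, after rearranging the rows, both estimators are
$c_1\Om_1^{-1}+O(\eps_n)$ and their difference is $O(\eps_n^2)$. These are the
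two asserted rates.

Finally, the finitely many row rearrangements of the invertible matrix
$c_1\Om_1^{-1}$ are distinct. For small $\eps_n$, the arrangement given by
Lemma~\ref{lem:main} is thus the one closest to $c_1\Om_1^{-1}$, and any
consistent sequence is in this arrangement with probability tending to one.
\end{proof}

\begin{remark}
For identity mixing, $\mb Y=\Xst$, and Eq.~\eqref{eq:expansion} shows that both
estimators equal $\hat\Sig{}_1^{-1/2}+\hat\Del{}'+O_p(n^{-1})$, where
\[
(\hat\Del{}')_{ab}
=\frac{\kappa_a\hat{\mb C}{}^{aa}_{ab}-\kappa_b\hat{\mb C}{}^{bb}_{ab}}
 {\kappa_a^2+\kappa_b^2},\qquad a\ne b,
\]
and the cumulant matrices are computed from the standardized sample. The leading
terms are smooth functions of the sample moments, so the delta method also
recovers the limiting normality obtained for TJADE by \citet{virta2018}.
\end{remark}

\end{document}
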